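\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The depolarizing channel with restricted entanglement]
{Entropy estimates for the depolarizing channel and its classical capacity with restricted entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove some entropy estimates for a bipartite state in terms of the ensembles obtained by measuring one of its parts. We then apply them to the regularized classical capacity of the $n$-dimensional depolarizing channel, assisted by entanglement of dimension $d$ per channel use. Junge and Palazuelos determined this capacity up to one bit. We determine it up to $17/n$, for every $d$ and every noise parameter, by showing that time sharing between no assistance and full assistance is optimal within this error. This gives the first three terms of the capacity in high dimension and the size of its non additivity. We also find the exact maximal gain per ebit for the qubit depolarizing channel.
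\end{abstract}

\maketitle

\section{Introduction}

The classical capacity of the depolarizing channel has long been known in two extreme situations. King \cite{King} computed it when sender and receiver share no entanglement, and Bennett, Shor, Smolin and Thapliyal \cite{BSST} did so when they share an unlimited amount. For the range in between, Shor \cite{Shor} gave a formula which involves arbitrarily many uses of the channel. This regularization can be removed for Hadamard channels \cite{BHTW}, but not in general \cite{ZZS}. For the depolarizing channel, the problem was studied with operator space methods by Junge and Palazuelos \cite{JP}, in the framework of \cite{JP2}. The purpose of this paper is to sharpen their estimate of the regularized capacity.

Let us fix the notation. We use natural logarithms, $S$ is the von Neumann entropy and $H(t)=-t\ln t-(1-t)\ln(1-t)$. For $n\ge2$ and $0<\lambda<1$, the \emph{depolarizing channel} on $M_n$ is
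\[
\D_\lambda(\rho)=\lambda\rho+a\tr(\rho)I_n,\qquad\text{where}\quad a=\frac{1-\lambda}{n}.
\]
The cases $\lambda=0,1$ are trivial. Throughout the paper we write
\[
\kappa=\frac{\lambda}{a},\qquad g(t)=(1+t)\ln(1+t)-t\ln t .
\]
Since $\D_\lambda^{\otimes k}$ is covariant, its product state capacity with assisting entanglement of dimension $r$ is given by \cite[Section 3]{JP}
\begin{equation}\label{def}
C^r_{prod}(\D_\lambda^{\otimes k})=k\ln n+\max_\psi\Big\{S(\psi_R)-S\big((\D_\lambda^{\otimes k}\otimes\id_R)(\psi)\big)\Big\}.
\end{equation}
Here $R=\C^r$, the maximum is over pure states $\psi$ on $(\C^n)^{\otimes k}\otimes R$, and $\psi_R$ is the marginal on $R$. The \emph{$d$-restricted capacity} is
\[
C^d=C^d(\D_\lambda)=\sup_k\frac1k\,C_{prod}^{\lfloor d^k\rfloor}(\D_\lambda^{\otimes k}),\qquad 1\le d\le n.
\]
In \cite{JP} the number $d$ is an integer. We allow real values, so that $\ln d$ is an arbitrary rate of entanglement.

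For integer $d$, the formula of \cite[Theorem 1.4]{JP} for one use of the channel can be written as
\begin{equation}\label{prod}
C^d_{prod}(\D_\lambda)=\lambda\ln(nd)-H(\lambda)+\frac ad\,g(d\kappa).
\end{equation}
By \cite{King} and \cite{BSST}, this is the value of $C^d$ for $d=1$ and $d=n$. For other values it can be strictly smaller than $C^d$ \cite[Corollary 1.5]{JP}, and the estimate of \cite[Theorem 1.6]{JP} is
\begin{equation}\label{old}
\lambda\ln(nd)-H\Big(\lambda+\frac{1-\lambda}{nd}\Big)\le C^d_{prod}(\D_\lambda)\le C^d\le\lambda\ln(nd).
\end{equation}
The gap between the outer terms tends to $H(\lambda)$ as $n\to\infty$. Our main result replaces it by $17/n$.

\begin{theorem}\label{main}
For all $n\ge2$, $0<\lambda<1$ and $1\le d\le n$,
\[
0\ \le\ C^d-\Big[C^1+\frac{\ln d}{\ln n}\,(C^n-C^1)\Big]\ \le\ \frac{17}{n}.
\]
\end{theorem}

The expression in brackets is explicit by \eqref{prod}. It is the rate obtained by using maximally entangled states on a fraction $\ln d/\ln n$ of the channels and no entanglement on the others. Thus no strategy, however entangled across the uses of the channel, beats time sharing by more than $17/n$. This error is small enough to identify the term of order $\ln n/n$, which is where the non additivity found in \cite{JP} takes place.

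\begin{corollary}\label{cor}
Fix $0<\lambda<1$. As $n\to\infty$, uniformly in the integers $1\le d\le n$,
\begin{align*}
C^d&=\lambda\ln(nd)-H(\lambda)+\frac{1-\lambda}{n}\ln\frac nd+O\Big(\frac1n\Big),\\
C^d-C^d_{prod}(\D_\lambda)&=\frac{1-\lambda}{n}\Big(\ln\frac nd-\frac{\ln n}{d}\Big)+O\Big(\frac1n\Big).
\end{align*}
In particular,
\[
\max_d\big(C^d-C^d_{prod}(\D_\lambda)\big)=(1-\lambda)\,\frac{\ln n-\ln\ln n}{n}+O\Big(\frac1n\Big).
\]
\end{corollary}

An additive error of $17/n$ says little when $n$ is small or the channel is very noisy. The next result covers those cases. Put
\[
\varphi(y)=y\ln y-y+1,\qquad \theta=\frac{\lambda}{\lambda+a},\qquad
\nu_n=(\lambda+a)\,\frac{\varphi\big(1+(n-1)\theta\big)}{\varphi(n)}.
\]

\begin{theorem}\label{second}
For all $n\ge 2$, $0<\lambda<1$ and $1\le d\le n$ we have $C^d\le C^1+\nu_n\ln d$, where $\nu_n<\lambda$. Moreover,
\begin{equation}\label{ratio}
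\frac{\ln d}{\ln n}\ \le\ \frac{C^d-C^1}{C^n-C^1}\ \le\ \frac{\ln d}{\ln n-1+1/n}.
\end{equation}
For $n=2$, the optimal gain per unit of entanglement is
\begin{equation}\label{qubit}
\sup_{1<d\le2}\frac{C^d-C^1}{\ln d}=\frac{2\lambda^2}{1+\lambda}.
\end{equation}
\end{theorem}

Since $C^1\le\lambda\ln n$, this improves the upper bound in \eqref{old} for every choice of parameters. For instance, take $n=4$ and $d=2$ as in \cite[Corollary 1.5]{JP}, and $\lambda=1/2$. Then $C^d$ lies between $0.811$ and $0.884$ bits, while the upper bound in \eqref{old} is $1.5$ bits.

Let us compare these results with recent work. Integral formulas in terms of log-determinants were used to prove additivity of the unassisted capacity of amplitude damping channels by Tang, Zhu, Bai and Wang \cite{TZBW} and in \cite{OpenAI}. Wu \cite{Wu} extended their block entropy inequalities and treated all phase covariant channels. These papers do not consider assistance. However, \cite[Theorem 3.1]{Wu} can be combined with Proposition \ref{tensor} below to give $C^d\le C^1+\lambda\ln d$, and we regard this as the bound to improve upon. For fixed $\lambda$ and large $n$ it exceeds the time sharing rate by about $(1-\lambda)(\ln d)/n$. Hence it does not give Corollary \ref{cor} when $d$ is a power of $n$, and it gives neither \eqref{ratio} nor \eqref{qubit}. The main new point in the proof of Theorem \ref{main} is to measure the input in two stages, first reducing it to a pair of basis vectors. Either the environment can learn something about the resulting qubit, or the receiver can tell the two vectors apart, and both cases lead to a gain in entropy.

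We do not obtain the exact value of $C^d$ for $1<d<n$. In particular, we do not decide whether Shor's formula is additive for $\D_\lambda$. Remark \ref{limit} shows that the order $1/n$ is optimal in the one-use inequality on which Theorem \ref{main} rests.

Section \ref{s2} contains the entropy estimates, and Section \ref{s3} reduces the capacity problem to one use of the channel. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s4}, and Theorem \ref{second} in Section \ref{s5}.

\section{Log-determinants and measurements: some entropy estimates}\label{s2}

\subsection{Basic notions about entropies}
All spaces are finite dimensional. For positive matrices of any trace we write $S(X)=-\tr X\ln X$ and $D(X\|Y)=\tr X(\ln X-\ln Y)$. We use freely that $D$ does not increase under channels, and that the two marginals of a pure state have the same entropy. These and the other standard facts below can be found in \cite{Wilde}.

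Let $\omega$ be a state on $A\otimes R$ with marginal $\tau=\omega_R$. A \emph{rank one measurement} on $A$ is a finite family of vectors with $\sum_x|v_x\rangle\langle v_x|=I_A$. It produces probabilities $p_x$ and states $\sigma_x$ on $R$, defined by $p_x\sigma_x=\langle v_x|\omega|v_x\rangle$. Outcomes of probability zero are ignored. The Holevo quantity of this ensemble is
\[
\chi=S(\tau)-\sum_xp_xS(\sigma_x)=\sum_xp_xD(\sigma_x\|\tau)\ge0 .
\]
It does not increase when a part of $R$ is discarded. If $\omega$ is pure, so is every $\sigma_x$, and then $\chi=S(\omega_A)$. Therefore, by purifying, we have for every state and every rank one measurement
\begin{equation}\label{holevo}
\chi\le S(\omega_A).
\end{equation}

Integrating $\ln(1+x/t)$ in $t$, one finds for every $X\ge0$ that
\begin{equation}\label{int}
S(X)=\lim_{T\to\infty}\Big[\int_0^T\ln\det(I+X/t)\,dt-(1+\ln T)\tr X\Big].
\end{equation}
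In particular, if $-m\le\Delta\le m$ and $Z_t=(t+m)^{-1/2}\Delta(t+m)^{-1/2}$, then
\begin{equation}\label{binary}
S(m)-\frac{S(m+\Delta)+S(m-\Delta)}{2}=-\frac12\int_0^\infty\ln\det(I-Z_t^2)\,dt .
\end{equation}

For $X,Y\ge0$ we define
\[
G(X,Y)=S(X)+S(Y)-S(X+Y)=-D(X\|X+Y)-D(Y\|X+Y).
\]
The second expression shows that $G$ does not decrease when a channel is applied to both arguments. Taking the trace as the channel, we get
\begin{equation}\label{trivial}
G(\kappa\sigma,\tau)\le g(\kappa)\qquad\text{for all states }\sigma,\tau .
\end{equation}
For numbers $x,y\ge0$ and $v>0$, Gibbs' inequality gives $G(x,y)\le x\ln(1+v)+y\ln(1+1/v)$. Hence, measuring in an eigenbasis of a positive definite matrix $V$,
\begin{equation}\label{test}
G(X,Y)\le\tr XV+\tr Y\ln(I+V^{-1}).
\end{equation}

\subsection{A concavity principle}
Fix a state $\tau$ on $R$. For any system $A$ and any state $\omega$ on $A\otimes R$, whose marginal need not be $\tau$, put
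\begin{equation}\label{Lambda}
\Lambda(\omega)=S(I_A\otimes\tau+\kappa\omega)-S(I_A\otimes\tau)+\kappa\ln\kappa
=\kappa S(\omega)-G(\kappa\omega,I_A\otimes\tau).
\end{equation}
The next proposition says that $\Lambda$ decreases on average when $A$ is measured, completely or partially.

\begin{prop}\label{concave}
Let $K_j:A\to A_j$ satisfy $\sum_jK_j^*K_j=I_A$. Write $(K_j\otimes I)\omega(K_j\otimes I)^*=w_j\omega_j$, where $w_j\ge 0$ and $\omega_j$ is a state on $A_j\otimes R$. Then
\[
\Lambda(\omega)\ge\sum_jw_j\Lambda(\omega_j).
\]
\end{prop}

\begin{proof}
Write $\omega=\Psi\Psi^*$. For $w_j>0$ put $\Psi_j=w_j^{-1/2}(K_j\otimes I)\Psi$, so that $\omega_j=\Psi_j\Psi_j^*$. For $t>0$ let
\[
U=\Psi^*\big(I_A\otimes(t+\tau)^{-1}\big)\Psi,\qquad U_j=\Psi_j^*\big(I_{A_j}\otimes(t+\tau)^{-1}\big)\Psi_j .
\]
Then $U=\sum_jw_jU_j$. The identity $\det(I+XY)=\det(I+YX)$ gives
\[
\ln\det\Big(I+\frac{I_A\otimes\tau+\kappa\omega}{t}\Big)-\ln\det\Big(I+\frac{I_A\otimes\tau}{t}\Big)=\ln\det(I+\kappa U),
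\]
and likewise for each $\omega_j$. By concavity, $\ln\det(I+\kappa U)\ge\sum_jw_j\ln\det(I+\kappa U_j)$. Integrate in $t$ and use \eqref{int}. The trace terms contribute $\kappa(1+\ln T)$ on both sides and cancel.
\end{proof}

\subsection{Distinguishing states in pairs}
For two states we write $\epsilon(\sigma,\sigma')=1-\frac12\|\sigma-\sigma'\|_1$. If $P$ is the projection onto the positive part of $\sigma-\sigma'$, then
\begin{equation}\label{helstrom}
\epsilon(\sigma,\sigma')=\tr\sigma(I-P)+\tr\sigma'P .
\end{equation}
Our first lemma is a form of the trade-off between information and disturbance for a qubit. What matters is that it is linear in $\epsilon$.

\begin{lemma}\label{pair}
Let $\omega$ be a state on $\C^2\otimes R$ with first marginal $I/2$ and diagonal blocks $\sigma_0/2$ and $\sigma_1/2$. There is an orthonormal basis of $\C^2$ whose two outcomes, each of probability $1/2$, leave $R$ in states $\sigma_+,\sigma_-$ satisfying
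\[
S(\omega)\ge\frac{S(\sigma_+)+S(\sigma_-)}{2}+\frac{\epsilon(\sigma_0,\sigma_1)}{10}.
\]
\end{lemma}

\begin{proof}
Purify $\omega$ with a system $F$, chosen so that the marginal $m$ on $F$ is invertible. In terms of the Pauli matrices $s_i$, with $s_3$ diagonal, the marginal on $\C^2\otimes F$ is
\[
\rho=\frac12\Big(I\otimes m+\sum_{i=1}^3s_i\otimes\Delta_i\Big),\qquad \tr\Delta_i=0 .
\]
Measuring $s_i$ leaves $R\otimes F$ in a pure state whose marginal on $F$ is $m\pm\Delta_i$. Since $S(m)=S(\omega)$, it suffices to prove that one of the numbers
\[
\chi_i=S(m)-\tfrac12\big(S(m+\Delta_i)+S(m-\Delta_i)\big)
\]
is at least $\epsilon/10$, where $\epsilon=\epsilon(\sigma_0,\sigma_1)$.

For $\xi>0$ and self-adjoint $\Delta$ let $\|\Delta\|_\xi^2=\int_0^\infty\tr\big[((t+\xi)^{-1}\Delta)^2\big]\,dt$. By \eqref{binary} we have $\chi_i\ge\frac12\|\Delta_i\|_m^2$. On the other hand, for states $\rho$ and $\xi>0$,
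\[
D(\rho\|\xi)\le\|\rho-\xi\|_\xi^2 .
\]
This known estimate (see \cite{GR}) follows by taking the trace against $\rho$ in the inequality $\ln\rho-\ln\xi\le\int_0^\infty(t+\xi)^{-1}(\rho-\xi)(t+\xi)^{-1}dt$, which expresses the operator concavity of the logarithm. Singular $\rho$ are handled by continuity. Taking $\xi=\frac12I\otimes m$ and using the orthogonality of the Pauli matrices, we obtain
\[
D(\rho\|\xi)\le\sum_{i=1}^3\|\Delta_i\|_m^2\le2(\chi_1+\chi_2+\chi_3).
\]
Let $\bar\sigma=(\sigma_0+\sigma_1)/2$ and $\chi_0=S(\bar\sigma)-\frac12(S(\sigma_0)+S(\sigma_1))$. Since $S(\rho)=S(\bar\sigma)$,
\[
D(\rho\|\xi)=\ln2+S(m)-S(\bar\sigma)=\ln2-\chi_0+\chi_3 .
\]
Therefore $\ln2-\chi_0\le5\max_{1\le i\le 3}\chi_i$.

Finally, $N=\sigma_0+(\sigma_1-\sigma_0)_+$ dominates both $\sigma_0$ and $\sigma_1$, and $\tr N=2-\epsilon$. By operator monotonicity of the logarithm,
\[
\chi_0\le\frac12\sum_{i=0}^1D\Big(\sigma_i\,\Big\|\,\frac{N}{2-\epsilon}\Big)\le\ln(2-\epsilon).
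\]
Thus $\ln2-\chi_0\ge\epsilon/2$, and the lemma follows.
\end{proof}

The second lemma combines tests between pairs into tests of one state against all the others. One may think of a tournament in which $P_{xy}$ is the event that $x$ beats $y$. The lemma says that few players can lose few games, even if the events do not commute.

\begin{lemma}\label{tournament}
Let $(q_x)$ be a finite probability distribution and $q_*=\max_xq_x$. Let $(P_{xy})_{x\ne y}$ be projections with $P_{xy}+P_{yx}=I$, and put $W_x=\sum_{y\ne x}q_yP_{yx}$. If $\Pi_x(\beta)$ is the spectral projection of $W_x$ for the interval $[0,\beta]$, then
\begin{equation}\label{weak}
\sum_xq_x\Pi_x(\beta)\le(q_*+2\sqrt\beta\,)I .
\end{equation}
Consequently, the matrices $V_x=W_x/5+I/\kappa$ satisfy
\begin{equation}\label{logs}
\sum_xq_x\ln(I+V_x^{-1})\le\big(q_*\,g(\kappa)+2+\ln21\big)I .
\end{equation}
\end{lemma}

\begin{proof}
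Let $v$ be a unit vector, $v_x=\Pi_x(\beta)v$ and $s=\sum_xq_x\|v_x\|^2=\langle v,\sum_xq_xv_x\rangle$. Inserting $I=P_{xy}+P_{yx}$ in the off-diagonal terms, we get
\[
s^2\le\Big\|\sum_xq_xv_x\Big\|^2=\sum_xq_x^2\|v_x\|^2+2\operatorname{Re}\sum_{x\ne y}q_xq_y\langle v_y,P_{yx}v_x\rangle .
\]
The first sum is at most $q_*s$. By the Cauchy--Schwarz inequality, the modulus of the second one is at most
\[
\sqrt s\,\Big(\sum_{x\neq y}q_xq_y\|P_{yx}v_x\|^2\Big)^{1/2}=\sqrt s\,\Big(\sum_xq_x\langle v_x,W_xv_x\rangle\Big)^{1/2}\le s\sqrt\beta .
\]
This proves \eqref{weak}.

The function $f(\beta)=\ln\big(1+(\beta/5+1/\kappa)^{-1}\big)$ decreases to zero, so $f(W_x)=\int_0^\infty|f'(\beta)|\,\Pi_x(\beta)\,d\beta$. The left side of \eqref{weak} is also at most $I$. Hence the norm of $\sum_xq_xf(W_x)$ is at most
\[
q_*f(0)+\int_0^\infty|f'(\beta)|\min\{1,2\sqrt\beta\}\,d\beta=q_*f(0)+\int_0^1f(u^2/4)\,du .
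\]
Now $f(0)=\ln(1+\kappa)\le g(\kappa)$, and $f(u^2/4)\le\ln(21/u^2)$ for $0<u\le1$. This gives \eqref{logs}.
\end{proof}

\section{Some results about tensor powers}\label{s3}

In this section we reduce the capacity problem to an inequality for one use of the channel. Measuring one input and arguing by induction is a classical way of proving additivity, see \cite{King,BHTW}. It is also used in \cite{BM} to bound the output entropy of qubit channels at fixed input entropy.

\begin{prop}\label{tensor}
Let $0\le\nu\le1$ and $\eta\ge0$. Assume that for every system $R$ and every state $\omega$ on $\C^n\otimes R$ there is a rank one measurement on $\C^n$ whose Holevo quantity $\chi$ satisfies
\begin{equation}\label{oneuse}
S\big((\D_\lambda\otimes\id_R)(\omega)\big)\ge\ln n-C^1+S(\omega_R)-\nu\chi-\eta .
\end{equation}
Then $C^d\le C^1+\nu\ln d+\eta$ for all $1\le d\le n$.
\end{prop}

\begin{proof}
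Put $c=\ln n-C^1-\eta$. We claim that every pure state $\psi$ on $(\C^n)^{\otimes k}\otimes R$ satisfies
\begin{equation}\label{kuse}
S\big((\D_\lambda^{\otimes k}\otimes\id_R)(\psi)\big)\ge kc+(1-\nu)S(\psi_R).
\end{equation}
For $k=0$ both sides vanish. Let $k\ge1$ and assume the claim for $k-1$. Let $\omega$ be obtained from $\psi$ by applying the channel to all inputs except the first one. We regard $\omega$ as a state on $\C^n\otimes R'$, where $R'$ consists of $R$ and the $k-1$ outputs, and we choose a measurement for $\omega$ as in \eqref{oneuse}.

Applied to $\psi$, this measurement produces pure states $\psi^x$ with probabilities $p_x$. Applied to $\omega$, it produces the states $\sigma_x=(\D_\lambda^{\otimes(k-1)}\otimes\id_R)(\psi^x)$ on $R'$ with the same probabilities. Since $S(\omega_{R'})=\chi+\sum_xp_xS(\sigma_x)$, the left side of \eqref{kuse} is at least
\[
c+\sum_xp_xS(\sigma_x)+(1-\nu)\chi\ \ge\ kc+(1-\nu)\Big[\sum_xp_xS(\psi^x_R)+\chi\Big].
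\]
Discarding the $k-1$ outputs gives $\chi\ge S(\psi_R)-\sum_xp_xS(\psi^x_R)$, and \eqref{kuse} follows. To conclude, insert \eqref{kuse} in \eqref{def} and use $S(\psi_R)\le k\ln d$.
\end{proof}

The lower bound we need is the usual time sharing argument. In \eqref{def}, take a product of $j=\lfloor k\ln d/\ln n\rfloor$ maximally entangled states of dimension $n$ and $k-j$ unentangled pure states. This is admissible because $n^j\le d^k$, and it gives the value $jC^n+(k-j)C^1$. Letting $k\to\infty$,
\begin{equation}\label{lower}
C^d\ge C^1+\nu_*\ln d,\qquad\text{where}\quad \nu_*=\frac{C^n-C^1}{\ln n}.
\end{equation}
Clearly $\nu_*\ge0$. By \eqref{prod} and the concavity of $g$, which gives $g(n\kappa)\le ng(\kappa)$,
\begin{equation}\label{slope}
\lambda-\frac{a\,g(\kappa)}{\ln n}\ \le\ \nu_*=\lambda-\frac{a}{\ln n}\Big(g(\kappa)-\frac{g(n\kappa)}{n}\Big)\ \le\ \lambda .
\end{equation}

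\section{$d$-restricted capacity in high dimension}\label{s4}

Let $\omega$ be a state on $\C^n\otimes R$, and define $\Lambda$ by \eqref{Lambda} with $\tau=\omega_R$. The output of the channel is $a(I_n\otimes\tau+\kappa\omega)$. Hence, using \eqref{prod} with $d=1$,
\begin{equation}\label{output}
\begin{split}
S\big((\D_\lambda\otimes\id_R)(\omega)\big)&=H(\lambda)+(1-\lambda)\big(\ln n+S(\tau)\big)+a\Lambda(\omega)\\
&=\ln n-C^1+(1-\lambda)S(\tau)+a\big(\Lambda(\omega)+g(\kappa)\big).
\end{split}
\end{equation}
Proposition \ref{concave} and \eqref{trivial} give $\Lambda(\omega)\ge\kappa(S(\tau)-\chi)-g(\kappa)$ for every rank one measurement. This is the inequality that also follows from \cite{Wu}. The term $g(\kappa)$ is of order $\ln n$, and we must show that most of it can be removed when the marginal of $\omega$ on $\C^n$ is spread out.

For a probability vector $p_1\ge\dots\ge p_n$, with $p_{n+1}=0$, define
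\[
\gamma(p)=\min_{0\le j\le n}\big(p_1+\dots+p_j+2p_{j+1}\big)\le1 .
\]
The following proposition is the central step.

\begin{prop}\label{key}
Let $\omega$ be a state on $\C^n\otimes R$ whose marginal on $\C^n$ has eigenvalues $p_1\ge\dots\ge p_n$. There is a rank one measurement on $\C^n$ such that
\[
\Lambda(\omega)\ge\kappa\big(S(\tau)-\chi\big)-\gamma(p)g(\kappa)-c_0,\qquad c_0=5+2\ln21<11.1 .
\]
\end{prop}

\begin{proof}
Let $(e_x)$ be a corresponding eigenbasis, and write $\langle e_x|\omega|e_x\rangle=p_x\sigma_x$. Let $j$ attain the minimum in the definition of $\gamma(p)$. Put $L=\{x>j:p_x>0\}$ and $w=\sum_{x\in L}p_x$. If $L$ is empty, then $\gamma(p)=1$ and the result was noted above. Otherwise let $q_x=p_x/w$ for $x\in L$, so that $wq_*=p_{j+1}$.

The first stage of the measurement is given by the operators
\begin{align*}
K_x&=\langle e_x| &&(x\notin L),\\
K_{xx}&=\sqrt{q_x}\,\langle e_x| &&(x\in L),\\
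K_{xy}&=\sqrt{q_y/2}\;|0\rangle\langle e_x|+\sqrt{q_x/2}\;|1\rangle\langle e_y| &&(x,y\in L,\ x\ne y),
\end{align*}
where the pairs are ordered. They satisfy $\sum K^*K=I_n$, because the $K_{xy}$ with $x\ne y$ contribute $\sum_{x\in L}(1-q_x)|e_x\rangle\langle e_x|$. For all $x,y\in L$, the outcome $(x,y)$ has probability $wq_xq_y$. Call the resulting state $\omega_{xy}$. Then $\omega_{xx}=\sigma_x$. For $x\ne y$, the state $\omega_{xy}$ lives on $\C^2\otimes R$ and has diagonal blocks $\sigma_x/2$ and $\sigma_y/2$. Its first marginal is $I/2$, since $(e_x)$ is an eigenbasis. Proposition \ref{concave} and \eqref{trivial} give
\begin{equation}\label{stage}
\Lambda(\omega)\ge\sum_{x\le j}p_x\big(\kappa S(\sigma_x)-g(\kappa)\big)+w\sum_{x,y\in L}q_xq_y\big(\kappa S(\omega_{xy})-G_{xy}\big),
\end{equation}
where $G_{xy}=G(\kappa\omega_{xy},I_2\otimes\tau)$ for $x\neq y$ and $G_{xx}=G(\kappa\sigma_x,\tau)$.

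In the second stage, after an outcome $(x,y)$ with $x\ne y$, we measure the qubit in the basis provided by Lemma \ref{pair}. Together the two stages form a rank one measurement on $\C^n$, and the average entropy of its ensemble is $S(\tau)-\chi$. Put $\bar\epsilon=\sum_{x\ne y}q_xq_y\,\epsilon(\sigma_x,\sigma_y)$, the sum being over $L$. By Lemma \ref{pair}, inequality \eqref{stage} implies
\begin{equation}\label{stage2}
\Lambda(\omega)\ge\kappa\big(S(\tau)-\chi\big)-(p_1+\dots+p_j)g(\kappa)+w\Big(\frac{\kappa\bar\epsilon}{10}-\sum_{x,y\in L}q_xq_yG_{xy}\Big).
\end{equation}

It remains to bound the last sum. For $x<y$ in $L$, let $P_{xy}$ be the projection onto the positive part of $\sigma_x-\sigma_y$, and let $P_{yx}=I-P_{xy}$. Define $W_x$ and $V_x$ as in Lemma \ref{tournament}. By \eqref{helstrom} we have $\sum_xq_x\tr\sigma_xW_x=\bar\epsilon/2$, and so
\[
\kappa\sum_xq_x\tr\sigma_xV_x=\frac{\kappa\bar\epsilon}{10}+1 .
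\]
For $x\ne y$, inequality \eqref{test} with $V=V_x\oplus V_y$ gives
\[
G_{xy}\le\frac\kappa2\big(\tr\sigma_xV_x+\tr\sigma_yV_y\big)+\tr\tau\ln(I+V_x^{-1})+\tr\tau\ln(I+V_y^{-1}).
\]
The same bound holds for $x=y$, by \eqref{test} with $V=V_x$ and the positivity of the last term. Averaging and using \eqref{logs},
\[
\sum_{x,y\in L}q_xq_yG_{xy}\le\frac{\kappa\bar\epsilon}{10}+1+2\big(q_*g(\kappa)+2+\ln21\big).
\]
When this is inserted in \eqref{stage2}, the terms in $\bar\epsilon$ cancel. Since $wq_*=p_{j+1}$ and $w\le1$, the proposition follows.
\end{proof}

Next we compare $\gamma(p)$ with the entropy of $p$.

\begin{lemma}\label{spread}
For every probability vector $p_1\ge\dots\ge p_n$,
\[
-\sum_xp_x\ln p_x\le\big(1-\gamma(p)\big)\ln n+3\ln2 .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(p)$ and $r_j=(\gamma-p_1-\dots-p_j)_+$, so that $r_0=\gamma$ and $r_n=0$. The definition of $\gamma$ gives $2p_{j+1}\ge r_j$, hence $r_{j+1}\le r_j/2$. The numbers $u_x=r_{x-1}-r_x$ satisfy $0\le u_x\le p_x$ and $\sum_xu_x=\gamma$. Also $\sum_xxu_x=\sum_jr_j\le2$. Since the numbers $\pi_x=\frac12(2^{-x}+1/n)$ have sum at most one,
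\[
-\sum_xp_x\ln p_x\le-\sum_xp_x\ln\pi_x\le\ln2+\sum_xu_x\,x\ln2+\sum_x(p_x-u_x)\ln n ,
\]
which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is \eqref{lower}. For the upper bound, let $\omega$ be a state on $\C^n\otimes R$ and take the measurement of Proposition \ref{key}. By \eqref{holevo} and Lemma \ref{spread},
\[
1-\gamma(p)\ge\frac{\chi-3\ln2}{\ln n}.
\]
Using this and Proposition \ref{key} in \eqref{output}, we obtain
\[
S\big((\D_\lambda\otimes\id_R)(\omega)\big)\ge\ln n-C^1+S(\tau)-\Big(\lambda-\frac{a\,g(\kappa)}{\ln n}\Big)\chi-\eta,
\qquad \eta=ac_0+3\ln2\,\frac{a\,g(\kappa)}{\ln n}.
\]
By \eqref{slope}, this implies \eqref{oneuse} with $\nu=\nu_*\in[0,1]$.

To estimate $\eta$, note that $g(\kappa)\le1+\ln(1+\kappa)$ and $1+\kappa\le n/(1-\lambda)$. As $s(1-\ln s)\le1$ for $0<s\le1$, we get $a\,g(\kappa)\le(1+\ln n)/n$. Hence
\[
\eta\le\frac{c_0+3\ln2+3}{n}<\frac{17}{n},
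\]
and Proposition \ref{tensor} finishes the proof.
\end{proof}

\subsection{The size of the non additivity}
In this subsection $\lambda$ is fixed, and the implicit constants depend only on $\lambda$.

\begin{proof}[Proof of Corollary \ref{cor}]
We have $g(d\kappa)=\ln(nd)+O(1)$ uniformly in $d\ge1$, and $(\ln d)/d$ is bounded. So \eqref{prod} becomes
\[
C^d_{prod}(\D_\lambda)=\lambda\ln(nd)-H(\lambda)+\frac{1-\lambda}{n}\cdot\frac{\ln n}{d}+O\Big(\frac1n\Big).
\]
Inserting the cases $d=1$ and $d=n$ in Theorem \ref{main} gives the first formula, and subtracting gives the second. For the last one, the minimum of $\ln d+(\ln n)/d$ over the integers $1\le d\le n$ is $\ln\ln n+O(1)$.
\end{proof}

\begin{remark}\label{limit}
The order $1/n$ cannot be improved in \eqref{oneuse} with $\nu=\nu_*$. Let $n$ be large and $\delta=1/\kappa$, and let $\omega$ be the image of a maximally entangled state of dimension $n$ under $\D_{1-\delta}\otimes\id$. Every rank one measurement has $\chi=C^1(\D_{1-\delta})$, and the output entropy is $2\ln n-C^n(\D_{\lambda(1-\delta)})$. Thus \eqref{oneuse} requires
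\[
\eta\ge C^n(\D_{\lambda(1-\delta)})-C^n(\D_\lambda)+\nu_*\big(\ln n-C^1(\D_{1-\delta})\big).
\]
By \eqref{prod} and \eqref{slope}, up to an error $O(n^{-2}\ln n)$ the right side equals
\[
-\lambda\delta\ln(n\kappa)+\lambda\delta\big(\ln(n\kappa)+1\big)=\frac{1-\lambda}{n}.
\]
This is a limitation of the one-use inequality. It does not show that $C^d$ exceeds the time sharing rate by that amount.
\end{remark}

\section{$d$-restricted capacity in every dimension}\label{s5}

We now turn to Theorem \ref{second}. Given a state $\omega$ on $\C^n\otimes R$ with $\tau=\omega_R$, we measure $\C^n$ in the Fourier transform of an eigenbasis of its marginal. The $n$ outcomes are then equally likely. The resulting states satisfy $\frac1n\sum_x\sigma_x=\tau$, and in particular $\sigma_x\le n\tau$. Proposition \ref{concave} gives
\[
S\big((\D_\lambda\otimes\id_R)(\omega)\big)\ge-\ln a+a(n-1)S(\tau)+\frac an\sum_xS(\tau+\kappa\sigma_x).
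\]
The states $\tau+\theta(\sigma_x-\tau)=(\tau+\kappa\sigma_x)/(1+\kappa)$ have average $\tau$, and $\ln n-C^1=-\ln a-(\lambda+a)\ln(1+\kappa)$. Hence the last inequality can be rewritten as
\begin{equation}\label{uniform}
S\big((\D_\lambda\otimes\id_R)(\omega)\big)\ge\ln n-C^1+S(\tau)-\frac{\lambda+a}{n}\sum_xD\big(\tau+\theta(\sigma_x-\tau)\,\big\|\,\tau\big).
\end{equation}
To compare the last term with $\chi$, we use Frenkel's formula \cite{Frenkel}, in the form of \cite{HT}: for states $\sigma$ and $\tau$,
\begin{equation}\label{frenkel}
D(\sigma\|\tau)=\int_1^\infty\tr(\sigma-s\tau)_+\frac{ds}{s}+\int_0^1\tr(s\tau-\sigma)_+\frac{ds}{s}.
\end{equation}
It allows one to replace a pair of states by a scalar likelihood ratio, as in \cite{HT,LHC}. We put $b(y)=(\lambda+a)\varphi(1+\theta(y-1))$, so that $\nu_n=b(n)/\varphi(n)$.

\begin{lemma}\label{contraction}
We have $0<\nu_n<\lambda$. If $\sigma,\tau$ are states with $\sigma\le n\tau$, then
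\[
(\lambda+a)D\big(\tau+\theta(\sigma-\tau)\,\big\|\,\tau\big)\le\nu_nD(\sigma\|\tau).
\]
\end{lemma}

\begin{proof}
The function $s\mapsto\tr(\sigma-s\tau)_+$ is convex on $\mathbb R$. It equals $1-s$ for $s\le0$ and vanishes for $s\ge n$. Hence it is of the form $\E(Y-s)_+$ for a random variable $Y$ with values in $[0,n]$ and mean one. By rescaling, for $0<u\le1$,
\[
\tr\big(\tau+u(\sigma-\tau)-s\tau\big)_+=\E\big(1+u(Y-1)-s\big)_+ .
\]
Subtracting $1-s$ gives the same identity for the negative parts. Taylor's formula reads
\[
\varphi(z)=\int_1^\infty(z-s)_+\frac{ds}s+\int_0^1(s-z)_+\frac{ds}s ,
\]
so \eqref{frenkel} yields $D(\tau+u(\sigma-\tau)\|\tau)=\E\,\varphi(1+u(Y-1))$. Taking $u=\theta$ and $u=1$, we see that it suffices to prove $b\le\nu_n\varphi$ on $[0,n]$.

Both $b$ and $\varphi$ vanish at $1$ together with their first derivatives, and
\[
\frac{b''(y)}{\varphi''(y)}=\frac{\lambda^2y}{\lambda y+a}
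\]
is positive, strictly increasing and smaller than $\lambda$. By Taylor's formula, $\nu_n$ is a weighted average of this quotient over $(1,n)$. Hence $0<\nu_n<\lambda$, and there is $y_0\in(1,n)$ such that $b-\nu_n\varphi$ is concave on $[0,y_0]$ and convex on $[y_0,n]$. It is nonpositive on the first interval because it has a double zero at $1$. It is then nonpositive on the second one because it vanishes at $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{uniform} and Lemma \ref{contraction}, inequality \eqref{oneuse} holds with $\nu=\nu_n$ and $\eta=0$. So $C^d\le C^1+\nu_n\ln d$ by Proposition \ref{tensor}. A direct computation from \eqref{prod} gives
\[
C^n-C^1=\frac1n\,b(n)+\frac{n-1}{n}\,b(0)\ge\frac{b(n)}{n}=\nu_n\Big(\ln n-1+\frac1n\Big).
\]
Together with \eqref{lower}, this proves \eqref{ratio}.

Now let $n=2$. The two states in \eqref{uniform} have the form $\tau\pm\Delta$. Since $-\ln(1-\theta^2z^2)\le-\theta^2\ln(1-z^2)$ for $|z|<1$, formula \eqref{binary} shows that the Holevo quantity of $\tau\pm\theta\Delta$ is at most $\theta^2\chi$. Hence \eqref{oneuse} holds with $\eta=0$ and
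\[
\nu=(\lambda+a)\theta^2=\frac{2\lambda^2}{1+\lambda}.
\]
This gives the upper bound in \eqref{qubit}.

For the lower bound, let $\psi$ be the pure state with vector $\sqrt{1-t}\,|00\rangle+\sqrt t\,|11\rangle$, where $t>0$ is small, and let $\ln d=(1+t)H(t)$. Project $\psi^{\otimes k}$ onto a typical subspace of $\psi_R^{\otimes k}$ and normalize. For large $k$ we obtain pure states of Schmidt rank at most $d^k$, whose trace distance to $\psi^{\otimes k}$ tends to zero. By Fannes' inequality, this changes both entropies in \eqref{def} by $o(k)$. Therefore, as in \cite{Shor},
\[
C^d\ge\ln2+H(t)-S\big((\D_\lambda\otimes\id)(\psi)\big).
\]
Two eigenvalues of the output are $a(1-t)$ and $at$. The other two have sum $\lambda+a$ and product $a(a+2\lambda)t(1-t)$. So, as $t\to0$, the output entropy is
\[
\ln2-C^1+\Big(a+\frac{a(a+2\lambda)}{\lambda+a}\Big)\,t\ln\frac1t+O(t).
\]
Since $H(t)=t\ln(1/t)+O(t)$ and $1-a=\lambda+a$, we conclude that
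\[
\liminf_{t\to0}\frac{C^d-C^1}{\ln d}\ge\lambda+a-\frac{a(a+2\lambda)}{\lambda+a}=\frac{\lambda^2}{\lambda+a}=\frac{2\lambda^2}{1+\lambda}.\qedhere
\]
\end{proof}

\end{document}
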